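\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}

\title[A Trace Proof of the Tverberg Theorem for Products]{A Trace Proof of the Topological Tverberg Theorem\\ for Products of Simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Simon recently extended the topological Tverberg theorem to continuous maps on a product of simplices, in such a way that the faces whose images meet are products of pairwise disjoint faces of the factors. His proof computes characteristic classes in the cohomology of $\Z_p^\ell$, separately for $p=2$ and for odd $p$.

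We give a short proof of his main theorem, in full generality and for all primes at once, from the Hopf trace formula. A counterexample would yield a cellular map from a convex polytope into its own boundary. Such a map has Lefschetz number one, yet the proper faces of the polytope contribute to this number in groups of $p$ equal terms. For a single simplex, this proves the topological Tverberg theorem for prime powers without cohomology.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

\subsection{Topological Tverberg Theorems}
By Tverberg's theorem~\cite{Tv66}, every affine map from the simplex $\Delta_{(r-1)(d+1)}$ to $\R^d$ sends some $r$ pairwise disjoint faces to sets with a common point. B\'ar\'any, Shlosman and Sz\H{u}cs~\cite{BSS81} proved the same for continuous maps when $r$ is prime, and \"Ozaydin~\cite{Oz87} and Volovikov~\cite{Vo96} did so when $r=p^\ell$ is a prime power. The prime case follows from Dold's theorem~\cite{Do83}, which has a brief proof by Lefschetz numbers. For $\ell\geq 2$ the group $\Z_p^\ell$ does not act freely on the relevant sphere, and the standard proofs turn to equivariant cohomology or characteristic classes (see~\cite{Sa00,BZ17}).

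\subsection{Tverberg Families in Products}
Simon~\cite{Si26} considered the following version for products. Let $p$ be a prime and let $\ell=i_1+\cdots+i_k$. A map $f\colon\Delta_{n_1}\times\cdots\times\Delta_{n_k}\to\R^d$ has a \emph{$p^\ell$-Tverberg family of type $(p^{i_1},\ldots,p^{i_k})$} if each $\Delta_{n_j}$ has $p^{i_j}$ pairwise disjoint faces $\sigma^j_1,\ldots,\sigma^j_{p^{i_j}}$ such that
\[
\bigcap_{(m_1,\ldots,m_k)\in[p^{i_1}]\times\cdots\times[p^{i_k}]} f(\sigma^1_{m_1}\times\cdots\times\sigma^k_{m_k})\neq\emptyset .
\]

\subsection{Statement of Results}
Our purpose is to give a simpler proof of the main theorem of that paper.

\begin{theorem}[{Simon~\cite[Theorem 1.3]{Si26}}]
\label{thm:main}
Fix a prime $p$ and integers $d,\ell\geq1$. Split $[\ell]=\{1,\ldots,\ell\}$ into non-empty blocks $C_1,\ldots,C_k$, and put
\[
i_j=|C_j|,\qquad n_j=p^{i_j}-1+d(p-1)\sum_{a\in C_j}p^{a-1}.
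\]
Every continuous $f\colon\Delta_{n_1}\times\cdots\times\Delta_{n_k}\to\R^d$ has a $p^\ell$-Tverberg family of type $(p^{i_1},\ldots,p^{i_k})$.
\end{theorem}

The statement in~\cite{Si26} has $k\geq2$. We also allow $k=1$, which is the topological Tverberg theorem for $r=p^\ell$. That theorem is therefore reproved here and not assumed.

The proof in~\cite{Si26} works in the cohomology ring of the classifying space of $\Z_p^\ell$. It decomposes a representation into characters, expresses its top Stiefel--Whitney class (for $p=2$) or Chern class (for odd $p$) as a power of a determinant, and shows by the K\"unneth formula that one monomial survives on the configuration space. We replace all of these steps by one count of the faces of a polytope modulo $p$. That count needs only cellular approximation and the Hopf trace formula. The characteristic classes in~\cite{Si26} also yield other tuples $(n_1,\ldots,n_k)$, in Theorems 1.4 and 1.5 there, which we do not treat.

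\begin{remark}
Several ingredients have antecedents. The reduction in Section~\ref{sec:scheme} is Simon's. Deducing a Borsuk--Ulam theorem from the divisibility of a Lefschetz number is an idea of Gottlieb~\cite{Go82} and Dold~\cite{Do83}. The closest relative of our Lemma~\ref{lem:trace} is Turygin's coincidence theorem for products of spheres~\cite{Tu07}, which involves the same dimensions $d(p-1)p^{a-1}$ and is proved with Euler classes. His induction for finding a non-zero monomial is the algebraic counterpart of our splitting in Section~\ref{sec:main}. A similar computation is applied to Tverberg partitions in~\cite{As26}, and flags of subgroups occur in Crabb's Euler class arguments~\cite{Cr22}. For $p=2$, Lemma~\ref{lem:trace} is a case of a theorem of Ramos~\cite{Ra96}, proved there and in~\cite{CCFH} by counting zeros of generic maps. What is new here, as far as we know, is the trace argument for that lemma, in which each face is moved by a generator of $\Z_p^\ell$ that depends on the face.
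\end{remark}

\section{Configuration-Space/Test-Map Scheme}
\label{sec:scheme}

\subsection{Proof Overview}
In this section we recall why Theorem~\ref{thm:main} amounts to finding a zero of an equivariant map. Section~\ref{sec:criterion} states that such a zero exists when the group acts on the target in a triangular way, and Section~\ref{sec:trace} proves this. Section~\ref{sec:main} checks that our target is triangular.

Throughout, $G=\Z_p^\ell$ has standard generators $e_1,\ldots,e_\ell$, and $G_j$ is the subgroup generated by the $e_a$ with $a\in C_j$. Thus $G=G_1\oplus\cdots\oplus G_k$, and we write $g=(g^1,\ldots,g^k)$ accordingly. A $G$-map is a continuous equivariant map.

\subsection{Configuration Space}
Let $X_j$ be the deleted product consisting of all tuples $x^j=(x^j_g)_{g\in G_j}$ of points of $\Delta_{n_j}$ with pairwise disjoint supports. The group $G_j$ acts by $(h x^j)_g=x^j_{g+h}$, so $G$ acts on $X_1\times\cdots\times X_k$. As in~\cite{Si26}, we use the classical fact that the $r$-fold deleted product of $\Delta_n$ is $(n-r)$-connected for $n\geq r$ (\cite{BSS81}, see also~\cite{BZ17}). Remark~\ref{rem:join} shows how to do without it. Here it says that
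\begin{equation}
\label{eq:conn}
X_j\text{ is $(N_j-1)$-connected, where } N_j=n_j-p^{i_j}+1=\sum_{a\in C_j}d(p-1)p^{a-1}.
\end{equation}

\subsection{Target Space}
Let $U$ be the space of functions $u\colon G\to\R^d$ with $\sum_{g}u(g)=0$. The group acts by $(hu)(g)=u(g+h)$, and this action preserves the standard inner product.

\subsection{Test Map}
For $x=(x^1,\ldots,x^k)$ and $g\in G$, put $x_g=(x^1_{g^1},\ldots,x^k_{g^k})$. Given $f$ as in Theorem~\ref{thm:main}, define
\begin{equation}
\label{eq:test}
F\colon X_1\times\cdots\times X_k\to U,\qquad F(x)(g)=f(x_g)-\frac1{|G|}\sum_{h\in G}f(x_h).
\end{equation}
This is a $G$-map because $(hx)_g=x_{g+h}$. If $F(x)=0$, then all the points $f(x_g)$ coincide, and the supports of the $x^j_g$ give the required Tverberg family.

\section{A Triangular Criterion for Borsuk--Ulam Statements}
\label{sec:criterion}

Call a direct sum $V=V_1\oplus\cdots\oplus V_\ell$ of non-zero, finite-dimensional real $G$-representations \emph{triangular} if, for every $a\in[\ell]$,
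\begin{enumerate}
\item[(T1)] $e_a$ acts trivially on $V_1,\ldots,V_{a-1}$, and
\item[(T2)] $e_a$ fixes no non-zero vector of $V_a$.
\end{enumerate}
Nothing is required of the action of $e_a$ on $V_{a+1},\ldots,V_\ell$.

\begin{proposition}
\label{prop:BU}
Let $V=V_1\oplus\cdots\oplus V_\ell$ be triangular. For $j\in[k]$, let $N_j=\sum_{a\in C_j}\dim V_a$ and let $X_j$ be any $(N_j-1)$-connected $G_j$-space. Then every $G$-map $X_1\times\cdots\times X_k\to V$ has a zero.
\end{proposition}

\section{Proof of Proposition~\ref{prop:BU}}
\label{sec:trace}

\subsection{Cellular Maps}
We use three textbook facts. In the first two, $H$ is a finite group acting on a finite CW complex $K$ and permuting its cells freely.
\begin{enumerate}
\item[(A)] There is an $H$-map from $K$ to any $(\dim K-1)$-connected $H$-space.
\item[(B)] If $H$ acts on a CW complex $L$ and permutes its cells, then every $H$-map $K\to L$ is homotopic to a cellular $H$-map.
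\item[(C)] (Hopf trace formula.) For a cellular self-map of a finite contractible CW complex, the alternating sum of its traces on the cellular chain groups is $1$.
\end{enumerate}
Facts (A) and (B) are the extension lemma and the cellular approximation theorem~\cite[Section 4.1]{Ha02}. Their proofs build a map or a homotopy cell by cell. Since the action on $K$ is free, one can do so on one cell of each orbit and translate by $H$. In (B) this needs only that the skeleta of $L$ are invariant. For (C), see~\cite[Section 2.C]{Ha02}.

\subsection{A Polytope and a Free Complex}
In each $V_a$ choose a $G$-invariant convex polytope $Q_a$ with the origin in its interior, for instance the convex hull of the orbits of a basis and its negative. Then
\[
Q=Q_1\times\cdots\times Q_\ell\subset V
\]
is a $G$-invariant polytope, and we take its non-empty faces as cells. Note that $e_a$ maps no proper face of $Q_a$ to itself. Otherwise it would fix the barycenter of that face, which is non-zero, contrary to (T2).

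Let $Y_a$ consist of $p$ copies of $Q_a$ glued along their boundaries:
\[
Y_a=(\Z_p\times Q_a)/\!\sim,\qquad (s,v)\sim(t,v)\ \text{ for } v\in\partial Q_a .
\]
Its cells are the proper faces of $Q_a$ and $p$ cells of dimension $\dim V_a$. The homeomorphism $(s,v)\mapsto(s+1,e_av)$ has order $p$ and moves every cell. As $p$ is prime, it generates a $\Z_p$-action that is free on cells. Put
\[
Y=Y_1\times\cdots\times Y_\ell ,
\]
and let $\tau_a\colon Y\to Y$ be this homeomorphism on the factor $Y_a$ and the identity on the other factors. Letting $e_a$ act as $\tau_a$, we obtain a $G$-action on $Y$ that is free on cells.

Identifying $Q_a$ with the copy $s=0$ makes $Q$ a subcomplex of $Y$. There are thus two ways to move a face of $Q$: by $\tau_a$ inside $Y$, and by the linear map $e_a$ inside $V$. They differ in general, but for each proper face there is an $a$ for which they agree.

\subsection{The Trace}

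\begin{lemma}
\label{lem:trace}
There is no $G$-map $Y\to\partial Q$.
\end{lemma}

\begin{proof}
Suppose that $\Phi$ is such a map, so that $\Phi\circ\tau_a=e_a\circ\Phi$ for all $a$. By (B) we may assume that $\Phi$ is cellular. Orient the faces of each $Q_a$, give the faces of $Q$ the product orientations, and take cellular chains with coefficients in $\Z_p$. For a face $\sigma$ of $Q$, let $c(\sigma)\in\Z_p$ be the coefficient of $[\sigma]$ in $\Phi_\#[\sigma]$. Applying (C) to the restriction $\Phi\colon Q\to\partial Q\subset Q$ gives
\begin{equation}
\label{eq:hopf}
\sum_{\sigma}(-1)^{\dim\sigma}c(\sigma)=1 .
\end{equation}
We have $c(Q)=0$, since $\Phi$ takes values in $\partial Q$.

Sort the proper faces by their last proper factor. That is, let $\cF_a$ be the set of faces
\[
\sigma=\sigma_1\times\cdots\times\sigma_{a-1}\times\sigma_a\times Q_{a+1}\times\cdots\times Q_\ell\qquad\text{with }\sigma_a\neq Q_a .
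\]
Let $\sigma\in\cF_a$. By (T1), the map $e_a$ is the identity on $\sigma_1,\ldots,\sigma_{a-1}$, as is $\tau_a$. On $\sigma_a\subset\partial Q_a$ the two maps coincide. For $b>a$, the map $\tau_a$ is the identity on $Q_b$, while $e_a$ maps $Q_b$ onto itself and multiplies $[Q_b]$ by $\det(e_a|_{V_b})$. This determinant is a real $p$-th root of unity, so it is $1$ modulo $p$. Hence
\[
(\tau_a)_\#[\sigma]=(e_a)_\#[\sigma]=\varepsilon[\sigma'],
\]
where $\varepsilon=\pm1$ and $\sigma'=e_a\sigma\in\cF_a$. By equivariance,
\[
\varepsilon\,\Phi_\#[\sigma']=\Phi_\#(\tau_a)_\#[\sigma]=(e_a)_\#\Phi_\#[\sigma].
\]
Since $(e_a)_\#$ permutes the oriented faces up to sign, the coefficient of $[\sigma']$ on the right is $\varepsilon c(\sigma)$. Therefore $c(e_a\sigma)=c(\sigma)$.

Finally, $e_a$ moves $\sigma_a$, so all its orbits on $\cF_a$ have size $p$. Both $c$ and the dimension are constant on each orbit. Thus every $\cF_a$ contributes $0$ in $\Z_p$ to the left side of~\eqref{eq:hopf}, a contradiction.
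\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:BU}]
The complex $\prod_{a\in C_j}Y_a$ has dimension $N_j$, and $G_j$ permutes its cells freely. By (A) it has a $G_j$-map to $X_j$. The product of these maps is a $G$-map $Y\to X_1\times\cdots\times X_k$. Given a $G$-map $X_1\times\cdots\times X_k\to V$ without zeros, radial projection would then produce a $G$-map
\[
Y\longrightarrow X_1\times\cdots\times X_k\longrightarrow V\setminus\{0\}\longrightarrow\partial Q,
\]
contrary to Lemma~\ref{lem:trace}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $0\leq a\leq\ell$, let $U_a\subset U$ consist of the functions that depend only on the first $a$ of the $\ell$ coordinates of $\Z_p^\ell$. These subspaces are $G$-invariant, they satisfy $0=U_0\subset U_1\subset\cdots\subset U_\ell=U$, and $\dim U_a=d(p^a-1)$. Let $V_a$ be the orthogonal complement of $U_{a-1}$ in $U_a$. It is $G$-invariant, and
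\[
U=V_1\oplus\cdots\oplus V_\ell,\qquad \dim V_a=d(p-1)p^{a-1}.
\]
The vectors of $U_a$ fixed by $e_a$ are exactly those of $U_{a-1}=V_1\oplus\cdots\oplus V_{a-1}$, which gives both (T1) and (T2). By~\eqref{eq:conn}, Proposition~\ref{prop:BU} applies to the test map~\eqref{eq:test}. So $F$ has a zero, and $f$ has the required Tverberg family.
\end{proof}

\begin{remark}
\label{rem:join}
The connectivity of the deleted product can be avoided. Take $X_j$ to be the deleted join instead, whose points are formal convex combinations $\sum_{g\in G_j}\lambda^j_gx^j_g$ of points with disjoint supports. It is the $(n_j+1)$-fold join of the finite set $G_j$, and so is $(n_j-1)$-connected. As test map use the $k+1$ functions on $G$
\[
g\mapsto\lambda^1_{g^1}\cdots\lambda^k_{g^k}\,f(x_g)\qquad\text{and}\qquad g\mapsto\lambda^j_{g^j}\quad(j\in[k]),
\]
each with its mean subtracted. At a zero, $\lambda^j_g=p^{-i_j}$ for all $j$ and $g$, and all the $f(x_g)$ coincide. The target gains, for each $j$, the space of real functions of $g^j$ with mean zero. This space has dimension $p^{i_j}-1$, and the filtration above splits it into pieces that vanish for $a\notin C_j$. The enlarged target is therefore triangular with $N_j=n_j$, and Proposition~\ref{prop:BU} applies again.
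\end{remark}

\end{document}
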